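\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}[1]{\mathrm{tr}\left[#1\right]}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lm}[1]{\mathsf{l}_{#1}}
\newcommand{\rr}[1]{\mathsf{r}_{#1}}

\begin{document}

\title[Blind tomography from one expectation value]{Blind tomography of open many-body systems from one expectation value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what the time evolution of one expectation value reveals when neither the dynamics, nor the state, nor the observable is known. For sufficiently many qubits it generically determines all three. This holds on every connected interaction graph, for every non-trivial local observable, almost every local Lindblad generator, and almost every state of any rank whose kernel has dimension at least a fixed polynomial in the number of qubits. Among all noisy local models whose state has no larger rank, the signal singles out the true one up to a unitary or antiunitary change of basis. For two-body Hamiltonians with single-qubit noise it thus determines the interaction graph and all couplings and decay rates. One data point more than there are parameters suffices, and the state may be prepared by two arbitrarily short local quenches. For states of full rank the statement is false. The proof rests on a rigidity theorem for linear maps that preserve the rank of matrices on a subvariety of small codimension.
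\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An expectation value is computed from three ingredients: a state, an observable and an equation of motion. Tomography usually recovers one of them and takes the other two on trust. Rall and Wolf \cite{RW} showed how little data this can require: under a known, generic noisy evolution, the time series of one known observable determines the state. Takens' embedding theorem \cite{Takens}, which inspired their work, is however mostly used when the dynamics is itself unknown.

In this paper we ask what a single expectation value reveals when none of the three ingredients is given. At first sight the answer is `very little'. The signal does not change under a similarity transformation of the $4^n$-dimensional operator space of $n$ qubits, and such a transformation need not preserve any physical property. We will see that two structural assumptions, locality and a rank deficiency of the state, reduce this freedom to a change of basis in Hilbert space, which no experiment can remove.

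For instance, take a long chain of qubits with generic nearest-neighbour couplings and generic, arbitrarily weak single-qubit noise. Start it in a generic pure state and record the polarization of any one qubit along one axis. Up to the choice of local frames, this one function of time determines the state, every coupling and decay rate, the site and axis of the measurement, and the fact that the system is a chain.

Sec.\ref{sec:prelim} introduces the models and shows that a local observable generically sees all modes of a local evolution. Sec.\ref{sec:rigid} contains the main tool, Thm.\ref{thm:rigid}: a linear map that preserves the rank on a subvariety of small codimension is close to a map $X\mapsto AXB$ or $X\mapsto AX^TB$. Sec.\ref{sec:nogo} explains why an assumption on the rank is needed. The main result, Thm.\ref{thm:main}, is proved in Sec.\ref{sec:main}. In Sec.\ref{sec:finite} we reduce the data to finitely many points and the initial state to one that is easy to prepare. All results concern exact expectation values and large $n$. We make no claim about statistical or computational efficiency.
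\vspace*{5pt}

\paragraph{\bf Related work: } Our starting point is \cite{RW}, where the evolution is known and drawn from the set of all channels or Lindblad generators. Local evolutions form a null set there. For parametrized families of known evolutions, \cite{PGT} shows that observability for one choice of parameters implies observability for almost all, and tests this numerically on small systems.

For unknown dynamics, controllable closed systems can be identified up to a unitary \cite{BY12}, whereas for open systems a similarity transformation remains \cite{BY14}. The latter is the gauge freedom of gate set tomography \cite{GST}. It can be reduced to a unitary or antiunitary one if the available operations explore the entire state space \cite{HFP}. Low rank has been used for the self-calibration of measurements in \cite{RWHE}, from which we borrow the term `blind'.

Identification from time traces, with known initial states and a known model structure, is studied in \cite{ZS,SC}. The closest result for general many-body interactions is that of Chen, Cotler and Huang \cite{CCH}. They identify generic translation- and rotation-invariant nearest-neighbour Hamiltonians, which have twelve parameters, by controlling and measuring one site of Gibbs states at tunable temperature. Non-uniform Hamiltonians are learned in \cite{Liu} from one measured qubit and fast control of all qubits, and in \cite{Gong} from uniform control and a measurement of all qubits. These works give quantitative guarantees, which we do not. On the other hand, we use no control, no known state, no known observable and no known graph, and we also recover the noise. The idea that locality should make the subsystem structure recoverable from basis-independent data is due to Cotler, Penington and Ranard \cite{CPR}.

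Thm.\ref{thm:rigid} is a robust version of the classical description of linear rank preservers \cite{MM}. Its proof uses second fundamental forms, as do the rigidity theorems for Segre varieties in \cite{Landsberg}. Other borrowed ideas are credited where they appear.

\section{Preliminaries}\label{sec:prelim}

We consider $n$ qubits, set $d:=2^n$ and write $M_d$ for the complex $d\times d$ matrices. The transpose of a matrix is $X^T$, while $S^\top$ denotes the adjoint of a linear map $S$ on $M_d$ w.r.t.\ the bilinear form $\tr{XY}$. Left and right multiplication are $\lm{F}(X):=FX$ and $\rr{F}(X):=XF$. The matrices of rank at most $p$ form an irreducible variety $\cX_p$ of dimension $d^2-(d-p)^2$. The dimension of an algebraic set is that of its largest component, and we use the basic facts on dimensions of fibres and intersections \cite{Harris}.

The weight of a Pauli string is the number of its non-identity factors. We denote by $\cP_k$ the complex span of the strings of weight at most $k$, and by $\cS_k$ the span of the maps $\lm{P}\rr{Q}$ with $P,Q\in\cP_k$. Throughout, $k\geq2$ is fixed and
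\begin{equation}
K:=\dim\cP_k\leq(3n+1)^k,\qquad N:=K^2+K=\dim(\cS_k\times\cP_k).
\end{equation}

Evolutions act on observables. A Lindblad generator has the form
\begin{equation}\label{eq:L}
L(X)=i[H,X]+\sum_j\Big(V_jXV_j^*-\tfrac12\{V_jV_j^*,X\}\Big)=\sum_{P,Q}c_{PQ}\,PXQ,
\end{equation}
where $P,Q$ run over Pauli strings. Its \emph{noise space} $\cV(L)$ is the span of $\1$ and the $V_j$. Since $(c_{PQ})_{P,Q\neq\1}$ is the Gram matrix of the Pauli coefficients of the $V_j$, this space is also spanned by $\1$ and the operators
\begin{equation}\label{eq:FQ}
F_Q:=\sum_Pc_{PQ}P,\qquad Q\neq\1 .
\end{equation}
So it depends only on $L$, and $\cV(L)\subseteq\cP_k$ if $L\in\cS_k$. We call $L$ \emph{noisy} if $\cP_1\subseteq\cV(L)$. This says which noise processes are present, but nothing about their strength.

\begin{definition}[Models and symmetries]
A \emph{local model} is a triple $(L,O,\rho)$ of a Lindblad generator $L\in\cS_k$, a Hermitian $O\in\cP_k$ and a density matrix $\rho$. Its \emph{signal} is
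\[ a(t):=\tr{\rho\, e^{tL}(O)} . \]
A \emph{symmetry} is a map $\Theta(X)=UXU^*$ or $\Theta(X)=UX^TU^*$ with $U$ unitary. Two models are \emph{equivalent} if they are related by $(L,O,\rho)\mapsto(\Theta L\Theta^{-1},\Theta(O),\Theta(\rho))$.
\end{definition}

Equivalent models have the same signal. No geometry enters this definition: any $k$ qubits may interact. The true evolution will be drawn from a family of the following kind, which may be much smaller.

\begin{definition}[Admissible families]
A convex cone $\cF\subset\cS_k$ of Lindblad generators is \emph{admissible} if it contains all single-qubit Lindblad generators, and the generators $i[Z_jZ_l,\,\cdot\,]$ for the edges $\{j,l\}$ of some connected graph on the $n$ qubits. `Almost every $L\in\cF$' refers to Lebesgue measure on the real span of $\cF$.
\end{definition}

Examples are the two-body Hamiltonians on a connected graph together with arbitrary single-qubit noise, and the sums of arbitrary Lindblad generators on the edges of a connected hypergraph whose edges have at most $k$ vertices.

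We will often use that local operators have large rank:

\begin{lemma}\label{lem:rank}
A non-zero linear combination of $m$ Pauli strings has rank at least $d/m$. A non-zero linear combination of $m$ maps $\lm{P}\rr{Q}$, with Pauli strings $P,Q$, has rank at least $d^2/m$.
\end{lemma}
\begin{proof}
For $F=\sum f_PP$ we have $d\sum|f_P|^2=\tr{F^*F}\leq\rk(F)\|F\|^2\leq\rk(F)\,m\sum|f_P|^2$. The maps $\lm{P}\rr{Q}$ are, up to signs, the Pauli strings on $M_d\simeq(\C^2)^{\otimes 2n}$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $\cF$ be admissible and $O\in M_d\setminus\C\1$. Almost every $L\in\cF$ has the following properties.
\begin{enumerate}[(i)]
\item $L$ is noisy, and $\cV(L')\subseteq\cV(L)$ for all $L'\in\cF$.
\item $L$ has $d^2$ distinct eigenvalues, and its stationary state $\omega$ has full rank.
\item $E(O)\neq0$ for each of the $d^2$ spectral projections $E$ of $L$.
\item Every $F\in\cP_{k^2}\setminus\C\1$ satisfies $E(F)\neq0$ for at least $(d^2-1)/\dim\cP_{k^2}$ of these projections.
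\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(i)}: Almost every $L$ lies in the relative interior of $\cF$. Then $L-\varepsilon L'\in\cF$ for small $\varepsilon>0$, so that $\cV(L')\subseteq\cV(L)$. Taking for $L'$ depolarizing noise on every qubit shows that $L$ is noisy.

\emph{(ii)}: Let $L_0:=\sum_\sigma\gamma_\sigma(\lm{\sigma}\rr{\sigma}-\id)\in\cF$, where $\sigma$ runs over the $3n$ single-qubit Pauli matrices and the $\gamma_\sigma>0$ are rationally independent. The Pauli strings $P$ are eigenvectors of $L_0$ with distinct eigenvalues $\lambda_P$, and the stationary state is $\1/d$.

Let $\Omega$ be the set of maps with simple spectrum in the complex span of $\cF$. As the complement of a hypersurface it is connected. Analytic continuation along a path in $\Omega$ from $L_0$ to $L$ labels the spectral projections $E_P$ of $L$ by Pauli strings. The labellings obtained in this way form an orbit of a permutation group $\mathsf M$, the monodromy group, which fixes the label $\1$ of the eigenvalue $0$. The labelled maps form a connected finite cover of $\Omega$. Hence:
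\begin{quote}
$(*)$ A holomorphic function of $L$ and the $E_P$ that does not vanish identically on this cover is non-zero for almost every $L\in\cF$, in each of these labellings.
\end{quote}
Applied to $\det\omega$, this proves \emph{(ii)}.

Next, we show that $\mathsf M$ is transitive on the strings $P\neq\1$. Let $R$ be a single-qubit Pauli matrix or an operator $Z_jZ_l$ on an edge. Let $P$ anticommute with $R$, and let $P'$ be the string proportional to $RP$. The map $L_0+g\,i[R,\,\cdot\,]$ leaves the span of $P$ and $P'$ invariant, and there it has the eigenvalues
\[ \tfrac12(\lambda_P+\lambda_{P'})\pm\tfrac12\sqrt{(\lambda_P-\lambda_{P'})^2-16g^2}. \]
Choose a loop in the $g$-plane that starts at $0$, winds once around exactly one of the two branch points, and avoids the finitely many $g$ with degenerate spectrum. It exchanges the labels $P$ and $P'$. These moves can change any non-identity factor of a string into any other one, and they can extend its support along an edge. Since the graph is connected, transitivity follows.

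\emph{(iii)}: At $L_0$ we have $E_P(O)\neq0$ for some $P\neq\1$. By $(*)$ and transitivity, this generically holds for all $P\neq\1$. The remaining projection is $E_\1(O)=\tr{\omega O}\1$. For sums of single-qubit generators near $L_0$, the stationary state ranges over an open set of product states. These span $M_d$, so $(*)$ applies again.

\emph{(iv)}: Let $\mathcal B$ be the set of strings $P\neq\1$ of weight at most $k^2$. At $L_0$, the map $F\mapsto(E_P(F))_{P\in\mathcal B}$ is injective on $\cP_{k^2}/\C\1$. By $(*)$, for almost every $L$ the same holds with $\mathcal B$ replaced by $\pi(\mathcal B)$, for every $\pi\in\mathsf M$. So the set $\Sigma:=\{P\neq\1\,|\,E_P(F)\neq0\}$ meets every $\pi(\mathcal B)$. By transitivity, the average of $|\Sigma\cap\pi(\mathcal B)|$ over $\mathsf M$ is $|\Sigma||\mathcal B|/(d^2-1)$, which is therefore at least $1$.
\end{proof}

\emph{Remark:} By \emph{(ii)}, \emph{(iii)} and the Vandermonde determinant, the operators $L^j(O)$ with $0\leq j<d^2$ form a basis of $M_d$. So if $L$ and $O$ are known, the signal determines every state. This extends the state tomography of \cite{RW} to local generators on any connected graph.

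\section{Rank rigidity}\label{sec:rigid}

In this section two matrices, or two linear maps, are regarded as close if their difference has small rank. We begin with maps that send many, but not all, matrices of rank one to matrices of rank one.

\begin{lemma}\label{lem:one}
Let $s\geq1$, and let $R$ be a linear map on $M_d$ such that $\cX_1\cap R^{-1}(\cX_1)$ has codimension at most $s$ in $\cX_1$. Then there are $A,B\in M_d$ such that $R$ differs from $X\mapsto AXB$ or from $X\mapsto AX^TB$ by a map of rank at most $7sd$.
\end{lemma}
\begin{proof}
We may assume $s<d$, and we identify $M_d$ with $\C^d\otimes\C^d$. The set of $(x,y)\in\C^{2d}$ with $R(x\otimes y)\in\cX_1$ has a component of codimension at most $s$. Near a generic point, this component is a manifold on which
\begin{equation}\label{eq:fact}
R(x\otimes y)=x'\otimes y'
\end{equation}
with holomorphic functions $x',y'$. (If the left side vanishes identically, take $x'=y'=0$.) Fix such a point and let $T$ be the tangent space. For $(u,v)\in T$, write $u',v'$ for the derivatives of $x',y'$ in this direction. Set
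\[ W':=\C^d\otimes y'+x'\otimes\C^d,\qquad W:=W'+R\big(\C^d\otimes y+x\otimes\C^d\big). \]
Differentiating Eq.(\ref{eq:fact}) once gives $R(u\otimes y+x\otimes v)\in W'$ for $(u,v)\in T$. Hence $\dim(W/W')\leq s$ and $\dim W\leq2d+s$. Differentiating twice along a curve gives
\begin{equation}\label{eq:second}
R(u\otimes v)-u'\otimes v'\in W\qquad\text{for all }(u,v)\in T.
\end{equation}

The spaces $T_1:=\{u\,|\,(u,0)\in T\}$ and $T_2:=\{v\,|\,(0,v)\in T\}$ have codimension at most $s$ in $\C^d$. On $T_1\oplus T_2$ write $u'=A_1u+A_2v$ and $v'=B_1u+B_2v$. Subtracting from Eq.(\ref{eq:second}) its special cases $u=0$ and $v=0$, we obtain
\begin{equation}\label{eq:two}
R(u\otimes v)-A_1u\otimes B_2v-A_2v\otimes B_1u\in W\qquad\text{for all }u\in T_1,\ v\in T_2.
\end{equation}
The case $v=0$ says that $A_1u\otimes B_1u\in W$. Denote by bars the quotient maps to $\C^d/\C x'$ and $\C^d/\C y'$. Then the vectors $\bar A_1u\otimes\bar B_1u$ span a space of dimension at most $s$. If $\bar B_1\neq0$, choose a functional $\beta$ with $\beta\bar B_1\neq0$. The vectors $\beta(\bar B_1u)\bar A_1u$ span the range of $\bar A_1$, so that $\rk\bar A_1\leq s$. Thus $\rk B_1\leq1$ or $\rk A_1\leq s+1$.

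Extend the $A_j$ and $B_j$ to $\C^d$ without increasing their ranks. One of the two product maps in Eq.(\ref{eq:two}) then has rank at most $(s+1)d$. Since $T_1\otimes T_2$ has codimension at most $2sd$, the other one differs from $R$ by a map of rank at most $2sd+(2d+s)+(s+1)d\leq7sd$.
\end{proof}

The following theorem treats all ranks that are not too close to $d$. We will apply it with $s$ polynomial in $n$, so that the error is a tiny fraction of $d^2$.

\begin{theorem}\label{thm:rigid}
Let $s\geq2$ and $1\leq p\leq d-s$. Let $S$ be an invertible linear map on $M_d$ such that $\cX_p\cap S^\top(\cX_p)$ has codimension at most $s$ in $\cX_p$. Then there are invertible $A,B\in M_d$ such that $S$ differs from $X\mapsto AXB$ or from $X\mapsto AX^TB$ by a map of rank at most $75s^2d$.
\end{theorem}
\begin{proof}
Set $q:=d-p$ and $G:=(S^\top)^{-1}$, so that $\tr{S(\xi)G(Y)}=\tr{\xi Y}$. The codimension of $\cX_{p-1}$ in $\cX_p$ is $2q+1>s$. Hence there is a smooth irreducible locally closed set $\cY\subseteq\cX_p$ of codimension at most $s$ on which both $Y$ and $G(Y)$ have rank exactly $p$. We will show that $S$ is close to a map to which Lem.\ref{lem:one} applies.
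\vspace*{5pt}

\emph{Step 1.} Let $Y$ have rank $p$. The annihilator of the tangent space of $\cX_p$ at $Y$ is $N_Y:=\{\xi\,|\,\xi Y=Y\xi=0\}$. After a change of bases $Y\mapsto gYh$, $\xi\mapsto h^{-1}\xi g^{-1}$, we can assume that $Y=\1_p\oplus0$. Then $N_Y$ consists of the lower right $q\times q$ blocks, and the tangent vectors $v$ are the matrices with $v_{22}=0$. A curve $\gamma$ in $\cX_p$ through $Y$ satisfies $\gamma_{22}=\gamma_{21}\gamma_{11}^{-1}\gamma_{12}$. So for $\xi\in N_Y$ and $\dot\gamma(0)=v$,
\begin{equation}\label{eq:II}
\tr{\xi\,\ddot\gamma(0)}=2\,\tr{\xi\,v_{21}v_{12}}=:Q_\xi(v).
\end{equation}
The quadratic form $Q_\xi$ has rank $2p\cdot\rk\xi$.

Now let $Y\in\cY$, and let $T$ be the tangent space of $\cY$ at $Y$. Its annihilator has dimension at most $q^2+s$ and contains the two $q^2$-dimensional spaces $N_Y$ and $S^{-1}(N_{G(Y)})$. Their intersection $N_Y^0$ therefore has codimension at most $s$ in $N_Y$. In particular, the matrices of rank one in $N_Y^0$ form a set of dimension at least $2q-1-s>0$.

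For $\xi\in N_Y^0$, applying Eq.(\ref{eq:II}) to curves in $\cY$ and to their images gives $Q_\xi(v)=Q_{S(\xi)}(G(v))$ for all $v\in T$. Consequently,
\begin{equation}\label{eq:rk2p}
\rk\big(Q_{S(\xi)}|_{G(T)}\big)\leq2p\qquad\text{if }\xi\in N_Y^0\text{ has rank one.}
\end{equation}
Here $G(T)$ has codimension at most $s$ in the tangent space of $\cX_p$ at $G(Y)$.
\vspace*{5pt}

\emph{Step 2.} Suppose that $p>s$. A restriction to codimension $s$ lowers the rank of a quadratic form by at most $2s$. So Eq.(\ref{eq:rk2p}) gives $2p\cdot\rk S(\xi)\leq2p+2s<4p$, that is, $S(\xi)\in\cX_1$.

Let $I$ be the variety of all pairs $(Y,\xi)$ with $\rk Y=p$, $\xi\in N_Y$ and $\rk\xi=1$. By Step 1, the pairs with $Y\in\cY$ and $\xi\in N_Y^0$ form a subset of codimension at most $2s$. The projection $I\to\cX_1\setminus\{0\}$ is equivariant under changes of bases, so all its fibres have the same dimension. The image of this subset thus has codimension at most $2s$ in $\cX_1$, and Lem.\ref{lem:one} applies to $R:=S$.
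\vspace*{5pt}

\emph{Step 3.} Suppose that $p\leq s$. Fix one $Y\in\cY$ and use bases in which $G(Y)=\1_p\oplus0$. The space $G(T)$ is cut out of the tangent space by $s$ equations
\[ \tr{\alpha_jv_{11}}+\tr{\beta_jv_{12}}+\tr{\gamma_jv_{21}}=0, \]
where $\beta_j$ and $\gamma_j$ have rank at most $p$. Choose projections $\Pi_1,\Pi_2$ on $\C^q$ of corank at most $sp$ with $\Pi_1\beta_j=0$ and $\gamma_j\Pi_2=0$ for all $j$. Then $G(T)$ contains all tangent vectors with $v_{11}=0$, $v_{12}=v_{12}\Pi_1$ and $v_{21}=\Pi_2v_{21}$. On this subspace $Q_{S(\xi)}$ has rank $2p\cdot\rk(\Pi_1S(\xi)\Pi_2)$.

Extend the $\Pi_j$ by zero to $\C^d$ and define $R(\xi):=\Pi_1S(\xi)\Pi_2$ on $M_d$. By Eq.(\ref{eq:rk2p}), $R$ maps the matrices of rank one in $N_Y^0$ into $\cX_1$. These have codimension at most $2p+s\leq3s$ in $\cX_1$, so Lem.\ref{lem:one} applies to $R$. Moreover, $\rk(R-S)\leq2(s+1)pd\leq4s^2d$.
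\vspace*{5pt}

In both cases we obtain $A,B$ with an error of rank at most $21sd+4s^2d\leq25s^2d$. As $S$ is invertible, $\rk A\cdot\rk B\geq d^2-25s^2d$, so $A$ and $B$ have corank at most $25s^2$. Making them invertible adds at most $50s^2d$ to the error.
\end{proof}

Two more lemmas will turn closeness in rank into exact statements. The first one uses the argument for locally linearly dependent operators from \cite{BS}.

\begin{lemma}\label{lem:split}
Let $F,M_P\in M_d$, where $P$ runs over the Pauli strings in $\cP_k$. Suppose that $D:=\lm{F}-\sum_P\lm{P}\rr{M_P}$ has rank at most $td$ and that $(K+1)(t+1)\leq d/K$. Then $\rk(F-F')<(K+1)(t+1)$ for some $F'\in\cP_k$.
\end{lemma}
\begin{proof}
Choose $v_1,\ldots,v_m\in\C^d$, with $m\geq0$ maximal, such that the $(K+1)m$ vectors $Fv_j$, $Pv_j$ are linearly independent, and let $W$ be their span. Then $D$ is injective on the matrices $\sum_jv_jw_j^T$, so that $m\leq t$. By maximality, none of the linear maps
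\[ e_v:\C^{K+1}\to\C^d/W,\qquad e_v(\alpha):=\Big(\alpha_0F+\sum_P\alpha_PP\Big)v \]
is injective. Choose $v$ such that $e_v$ has maximal rank, and let $0\neq\alpha\in\ker e_v$. For every $w$, the vector $e_w(\alpha)$ lies in the range of $e_v$, since otherwise $e_{v+\varepsilon w}$ would have larger rank for small $\varepsilon\neq0$. Hence $\alpha_0F+\sum_P\alpha_PP$ has rank at most $\dim W+K<(K+1)(t+1)$. By Lem.\ref{lem:rank}, $\alpha_0\neq0$.
\end{proof}

The second one is a statement about almost invariant subspaces (cf.\ \cite{KP}). Minimizing a submodular function is a known way to prove such statements, and we include the argument for completeness.

\begin{lemma}\label{lem:schur}
Let a finite group act irreducibly on a complex vector space $V$, and let $C$ be a linear map on $V$ with $\rk[C,g]\leq t<\frac12\dim V$ for all group elements $g$. Then $\rk(C-c\,\id)\leq t$ for some $c\in\C$.
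\end{lemma}
\begin{proof}
For subspaces of $V\oplus V$ define $\delta(W,W'):=2\dim(W+W')-\dim W-\dim W'$. For the graphs of two maps $C,C'$ this equals $2\rk(C-C')$. Let $\Gamma$ be the graph of $C$ and let $f(W)$ be the average of $\delta(W,g\Gamma)$ over the group. Then $f(\Gamma)\leq2t$, and
\[ f(W_1\cap W_2)+f(W_1+W_2)\leq f(W_1)+f(W_2). \]
The minimizers of $f$ are thus closed under intersection. The smallest one, $W_0$, is invariant under the group, so that $\delta(W_0,\Gamma)=f(W_0)\leq2t<\dim V$. By Schur's lemma, $W_0$ is $0$, $0\oplus V$, $V\oplus V$ or the graph of a scalar. The first three cases would give $\delta(W_0,\Gamma)\geq\dim V$.
\end{proof}

\section{No-go results}\label{sec:nogo}

Without an assumption on the rank of the state, blind tomography is impossible, even if the generator is known. The second part of the following lemma is an instance of the dimension count in \cite[Cor.3]{RW}.

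\begin{lemma}\label{lem:nogo}
Let $(L,O,\rho)$ be a local model with $O\notin\C\1$, and let $\omega$ be a stationary state.
\begin{enumerate}
\item For every $c>1$, the model with generator $L$, observable $cO+(1-c)\tr{\omega O}\1$ and state $\frac1c\rho+(1-\frac1c)\omega$ has the same signal, but is not equivalent to $(L,O,\rho)$.
\item If $(d-p)^2<K-1$, then the map from Hermitian operators in $\cP_k$ and states of rank $p$ to their signals under $L$ is not injective on any non-empty open set.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1)}: The signals agree by stationarity of $\omega$, and the spectra of the two observables have different diameters.

\emph{(2)}: The domain is a manifold of dimension $K+d^2-1-(d-p)^2>d^2$. The signals solve the linear differential equation given by the characteristic polynomial of $L$, so they lie in a space of dimension $d^2$. Invariance of domain excludes injectivity.
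\end{proof}

So every signal also has explanations in which the state is more mixed, and states of full rank can never be identified blindly. The best one can hope for is that the explanation of lowest rank is the true one, provided the kernel of the state has polynomially large dimension.

\section{Blind tomography}\label{sec:main}

This is indeed the case, for the following reason. Two models with the same signal are related by a similarity transformation $S$, and $S$ is fixed by the competing generator and observable. These have only polynomially many parameters. If one of the resulting maps $S$ preserves the rank of a \emph{generic} state, it must therefore do so on a set of polynomial codimension. By Thm.\ref{thm:rigid} it is then close to a map $X\mapsto AXB$, up to a transposition. At this point the noise helps. Its operators appear on both sides of $X$ in Eq.(\ref{eq:L}) and so reveal how $A$ acts on each qubit. Since local operators have large rank, all approximate identities finally become exact.

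\begin{theorem}\label{thm:main}
For every $k\geq2$ there is an $n_0$ such that the following holds for all $n\geq n_0$. Let $\cF$ be an admissible family, $O\in\cP_k\setminus\C\1$ Hermitian, and
\[ 1\leq p\leq d-N. \]
For almost every $L\in\cF$, almost every density matrix $\rho$ of rank $p$ has this property: if $(L',O',\rho')$ is any local model with $\rk\rho'\leq p$ whose signal agrees with that of $(L,O,\rho)$ on some time interval, then there is a symmetry $\Theta$ such that
\begin{enumerate}
\item $L'=\Theta L\Theta^{-1}$;
\item if $L'$ is noisy, also $O'=\Theta(O)$ and $\rho'=\Theta(\rho)$.
\end{enumerate}
The condition in \emph{(2)} is automatic if $\cV(L')\subseteq\cV(L)$, and in particular if $L'\in\cF$.
\end{theorem}

\emph{Remarks:} 1. The competitor need not be generic, and it need not share the interaction graph of $L$ or the support of $O$. The rank $p$ need not be known either, as it is the smallest rank that occurs in a local explanation of the signal. 2. The required dimension $N$ of the kernel is polynomial in $n$, while $d=2^n$. 3. Once $L$ and $O$ have been identified in this way, the signal of any further state, of any rank, determines that state in the same basis, by the remark after Lem.\ref{lem:generic}.

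\begin{proof}
Fix $L$ with the properties of Lem.\ref{lem:generic}. Let $E_1,\ldots,E_{d^2}$ be its spectral projections and $\lambda_j$ its eigenvalues, where $\lambda_1=0$ and $E_1(X)=\tr{\omega X}\1$.

We write $F\approx F'$ for matrices if $\rk(F-F')\leq n^\kappa$, and $S\approx S'$ for linear maps on $M_d$ if $\rk(S-S')\leq n^\kappa d$. Here $\kappa$ depends only on $k$ and may increase, a bounded number of times, in the course of the proof. The relation $\approx$ is preserved by inverses and by sums and products with polynomially many terms, and $F\approx F'$ implies $\lm{F}\approx\lm{F'}$. We choose $n_0$ so large that $d$ exceeds all polynomials in $n$ that occur. By Lem.\ref{lem:rank} we then have:
\begin{quote}
$(\dagger)$ On $\cP_{k^2}$ and on $\cS_{k^2}$, the relation $\approx$ implies equality.
\end{quote}

\emph{Step 1: the exceptional states.} For $\theta=(L',O')\in\cS_k\times\cP_k\simeq\C^N$ define a linear map $S_\theta$ on $M_d$ by
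\begin{equation}\label{eq:Stheta}
S_\theta\big(L^j(O)\big):=L'^{\,j}(O'),\qquad0\leq j<d^2.
\end{equation}
This is possible since the $L^j(O)$ form a basis, and $S_\theta$ depends polynomially on $\theta$. Call $\theta$ \emph{thin} if $S_\theta$ is invertible and $\cY_\theta:=\cX_p\cap S_\theta^\top(\cX_p)$ has codimension larger than $N$ in $\cX_p$. The pairs $(\theta,Y)$ with $\theta$ thin and $Y\in\cY_\theta$ form a constructible set of dimension less than $\dim\cX_p$. We exclude the states $\rho$ for which
\begin{enumerate}[(a)]
\item $\rho\in\cY_\theta$ for some thin $\theta$, or
\item $\tr{\rho E_j(O)}=0$ for some $j$, or
\item $\omega^{-1}\rho$ has a multiple non-zero eigenvalue.
\end{enumerate}
Each condition confines $\rho$ to a proper algebraic cone in $\cX_p$. So there is a homogeneous polynomial $f$ that vanishes on all excluded states, but not on all of $\cX_p$. Then $f(WW^*)$ does not vanish identically in $W\in\C^{d\times p}$, because $W$ and $W^*$ are algebraically independent. The excluded states thus form a null set. From now on $\rho$ is not excluded, and $(L',O',\rho')$ is a competitor as in the theorem.
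\vspace*{5pt}

\emph{Step 2: the similarity transformation.} By (b), the signal $\sum_j\tr{\rho E_j(O)}e^{\lambda_jt}$ contains $d^2$ distinct exponentials. Therefore $L'$ has the same simple spectrum as $L$, and its spectral projections satisfy $\tr{\rho'E_j'(O')}=\tr{\rho E_j(O)}\neq0$. The map $S$ defined by $E_j(O)\mapsto E_j'(O')$ is thus invertible, and
\begin{equation}\label{eq:sim}
SL=L'S,\qquad S(O)=O',\qquad S^\top(\rho')=\rho .
\end{equation}
In particular $S=S_\theta$ for $\theta=(L',O')$, and Eq.(\ref{eq:Stheta}) shows that $S$ preserves Hermiticity. Also $S(\1)=\1$, since $\ker L'=\C\1$ and both states have unit trace.

By Eq.(\ref{eq:sim}) we have $\rho\in\cY_\theta$, so $\theta$ is not thin by (a). Thm.\ref{thm:rigid} with $s=N$ now applies. If it yields the transposed form, we replace the competitor by its image under the symmetry $X\mapsto X^T$, which preserves locality, rank and the property of being noisy. So we can assume that
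\begin{equation}\label{eq:AB}
S\approx\lm{A}\rr{B}\qquad\text{with invertible }A,B .
\end{equation}

\emph{Step 3: the action on single qubits.} For a Pauli string $Q$ write $\tilde Q:=B^{-1}QB$. With $F_Q$ as in Eq.(\ref{eq:FQ}), now including $Q=\1$, Eqs.(\ref{eq:sim},\ref{eq:AB}) give
\begin{equation}\label{eq:LAB}
L'\approx\sum_Q\lm{AF_QA^{-1}}\,\rr{\tilde Q},
\end{equation}
where $Q$ runs over the $K$ strings in $\cP_k$. Conjugation with $\rr{\tilde R}$, for any Pauli string $R$, multiplies the $Q$-th term by the sign $\chi_Q(R)$ with $RQR=\chi_Q(R)Q$. The characters $\chi_Q$ are linearly independent, and so they are already independent on some set of $K$ strings $R$. A linear combination of $K$ such conjugations therefore isolates any one term on the right of Eq.(\ref{eq:LAB}). The left side remains of the form $\sum_P\lm{P}\rr{M_P}$ with $P\in\cP_k$. After multiplying by $\rr{\tilde Q}^{-1}$, Lem.\ref{lem:split} shows that $AF_QA^{-1}$ is close to an element of $\cP_k$.

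Since $L$ is noisy, every single-qubit Pauli matrix $\sigma$ is a linear combination of $\1$ and the $F_Q$. Hence
\begin{equation}
A\sigma A^{-1}\approx\sigma'\qquad\text{for some }\sigma'\in\cP_k .
\end{equation}
The $3n$ operators $\sigma'$ satisfy the quadratic relations of the Pauli matrices up to $\approx$. The defects lie in $\cP_{2k}\subseteq\cP_{k^2}$, so they vanish by $(\dagger)$. The assignment $\sigma\mapsto\sigma'$ thus extends to an automorphism of the algebra $M_d$, which is inner: $\sigma'=U\sigma U^{-1}$ for some invertible $U$.
\vspace*{5pt}

\emph{Step 4: the generator.} By Eq.(\ref{eq:AB}), $S\,\lm{\sigma}S^{-1}\approx\lm{\sigma'}$. Since $S$ commutes with the map $X\mapsto X^*$, this implies $S\,\rr{\sigma}S^{-1}\approx\rr{\sigma'^*}$. The map $\Theta(X):=UXU^*$ satisfies both relations exactly. So $C:=\Theta^{-1}S$ commutes up to $\approx$ with all $\lm{\sigma}$ and $\rr{\sigma}$, and hence with all maps $\lm{P}\rr{Q}$, which are products of at most $2n$ of them. Up to phases, these maps form a finite group that acts irreducibly on $M_d$. Lem.\ref{lem:schur} gives
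\begin{equation}\label{eq:C}
C\approx c\,\id\qquad\text{for some }c\in\C .
\end{equation}
Consequently $L'=\Theta CLC^{-1}\Theta^{-1}\approx\Theta L\Theta^{-1}$. Conjugation with $U$ maps $\cP_k$ into $\cP_{k^2}$, so both sides lie in $\cS_{k^2}$, and by $(\dagger)$ they are equal. It follows that $UU^*=\Theta(\1)\in\ker L'=\C\1$. After a rescaling, which we absorb in $C$ and $c$, the matrix $U$ is unitary. This proves \emph{(1)}.

By \emph{(1)}, the noise spaces of $L$ and $L'$ have the same dimension. If one is contained in the other, they are therefore equal and $L'$ is noisy. Together with Lem.\ref{lem:generic}\,\emph{(i)} this proves the last sentence of the theorem.
\vspace*{5pt}

\emph{Step 5: the observable and the state.} Let $L'$ be noisy. Then $\cP_1\subseteq\cV(L')=\Theta(\cV(L))\subseteq\Theta(\cP_k)$, so that $\Theta^{-1}(\cP_k)\subseteq\cP_{k^2}$. Hence
\[ F:=C(O)-cO=\Theta^{-1}(O')-cO\in\cP_{k^2}. \]
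By Step 4, $C$ commutes with $L$. So $C=\sum_jc_jE_j$, where $c_1=1$ because $C(\1)=\1$. By Eq.(\ref{eq:C}), $c_j=c$ for all but at most $n^\kappa d$ indices, and only these indices can have $E_j(F)\neq0$. Lem.\ref{lem:generic}\,\emph{(iv)} now forces $F\in\C\1$. Since $E_j(O)\neq0$ for all $j$, we get $c_j=c$ for all $j>1$, that is, $C=c\,\id+(1-c)E_1$.

This leaves only the ambiguity of Lem.\ref{lem:nogo}\,\emph{(1)}. By Eq.(\ref{eq:sim}),
\[ \rho-(1-c)\,\omega=c\,\Theta^{-1}(\rho'). \]
The right side has rank at most $p$, so $1-c$ is an eigenvalue of $\omega^{-1}\rho$ of multiplicity at least $d-p\geq2$. By (c), $c=1$. Thus $S=\Theta$, and \emph{(2)} follows from Eq.(\ref{eq:sim}).
\end{proof}

If the noise acts on single qubits, the change of basis is itself local, and the geometry of the system can be read off:

\begin{corollary}\label{cor:graph}
In Thm.\ref{thm:main}, let $\cF$ consist of the one- and two-body Hamiltonians on a connected graph together with arbitrary single-qubit noise. Let $L'$ consist of an arbitrary Hamiltonian in $\cP_k$ and single-qubit noise. Then $(L',O',\rho')$ arises from $(L,O,\rho)$ by single-qubit unitaries, a permutation of the qubits and possibly a transposition. In particular, the signal determines the interaction graph up to isomorphism.
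\end{corollary}
\begin{proof}
Since $\cV(L')\subseteq\cP_1=\cV(L)$, both parts of Thm.\ref{thm:main} apply, and $\Theta(\cP_1)=\cP_1$. After removing a transposition, $\Theta$ restricts to an automorphism of the Lie algebra $\mathfrak{sl}_2^{\oplus n}$ of traceless operators in $\cP_1$. It therefore permutes the simple ideals, and with them the single-qubit algebras. Such a $\Theta$ is implemented by a permutation and single-qubit unitaries.
\end{proof}

\section{Finitely many data points and preparable states}\label{sec:finite}

Thm.\ref{thm:main} uses a continuum of times and a generic state. Both can be replaced by something more modest. For the times we use the argument of Sontag \cite{Sontag}.

\begin{corollary}\label{cor:times}
Let $(L,O,\rho)$ be as in Thm.\ref{thm:main}, $\tau>0$ and $m\geq2dp-p^2+N$. For almost every $(t_1,\ldots,t_m)\in(0,\tau)^m$, the conclusions hold for all competitors whose signal agrees with that of $(L,O,\rho)$ at these $m$ times.
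\end{corollary}
\begin{proof}
The competitors $z$ lie in a finite union of real analytic manifolds of dimension at most $N+2dp-p^2-1<m$. The difference $g(z,t)$ of the two signals is analytic. Suppose that $g(z,\cdot)$ does not vanish identically, but vanishes at each $t_j$, to order $\nu_j$. Then
\[ \partial_t^{\nu_j-1}g(z,t_j)=0\neq\partial_t^{\nu_j}g(z,t_j),\qquad j=1,\ldots,m. \]
By the implicit function theorem, these conditions define a manifold of points $(z,t_1,\ldots,t_m)$ of dimension less than $m$. There are countably many such manifolds, and their projections to $\R^m$ are null sets.
\end{proof}

The states of rank $p$ alone have $2dp-p^2-1$ parameters. Not knowing the evolution and the observable therefore costs only polynomially many additional data points.

A generic pure state is hard to prepare. However, the exceptional set in Thm.\ref{thm:main} is algebraic, and already very short local evolutions leave every proper algebraic set. Let $\mathcal H$ be the real span of $\1$ and the one- and two-body Pauli strings on some connected graph.

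\begin{theorem}\label{thm:quench}
Let $L$ and $O$ be as in Thm.\ref{thm:main}. For almost every $(H_1,H_2)\in\mathcal H^2$, the conclusions of Thm.\ref{thm:main} hold with $p=1$ for the state
\[ \psi=e^{-iH_2}e^{-iH_1}|+\rangle^{\otimes n}. \]
In particular, $H_1$ and $H_2$ can have arbitrarily small norm.
\end{theorem}
\begin{proof}
We first need that almost every $H\in\mathcal H$ has rationally independent eigenvalues. Generic local Hamiltonians are known to be free of resonances \cite{LPC}, and the form we need follows as in Lem.\ref{lem:generic}. Let $H_Z:=\sum_jh_jZ_j$ have simple spectrum, and label the eigenvalues $\mu_x$ near $H_Z$ by bit strings $x$. Loops in the complex pencils $H_Z+gX_l$ and $H_Z+g(\1-Z_j)X_l$, for edges $\{j,l\}$, permute the labels by NOT and CNOT gates. These generate the affine group of $\mathbb F_2^n$, which is doubly transitive.

The vectors $b\in\C^d$ with $\sum_xb_x\mu_x\equiv0$ form an invariant subspace. By double transitivity, it is either zero, or it contains the constant vectors, or it contains all vectors with sum zero. The last two cases are impossible, since the trace does not vanish identically and the eigenvalues are distinct. So each of the countably many integer relations holds only on a null set.

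Now let $f$ be the polynomial from Step 1 of the proof of Thm.\ref{thm:main}. If $f(|\psi\rangle\langle\psi|)$ vanished for a set of $(H_1,H_2)$ of positive measure, then by analyticity it would vanish for all of them. Choose $H_1$ near $H_Z$ and $H_2$ near $H_X:=\sum_jh_jX_j$, both with rationally independent eigenvalues, and let $T_j$ be the torus of unitaries that commute with $H_j$. By Kronecker's theorem, the group $e^{i\R H_j}$ is dense in $T_j$. So $f$ would vanish on the image of the map
\[ T_2\times T_1\ni(U_2,U_1)\mapsto U_2U_1|+\rangle^{\otimes n} \]
into the unit sphere of $\C^d$.

For the tori of $H_Z$ and $H_X$, this map has a regular point. Indeed, write $U_1=e^{i\vartheta}$ with a real function $\vartheta$ on bit strings, whose Walsh coefficients are $\hat\vartheta_y$. In the eigenbasis of $H_X$, the amplitudes of $U_1|+\rangle^{\otimes n}$ are $1+O(\vartheta)$ for $y=0$ and $i\hat\vartheta_y+O(\vartheta^2)$ otherwise. Take $\vartheta$ to be a small multiple of a function whose Walsh coefficients are all non-zero. Then no amplitude vanishes, and the $d-1$ moduli with $y\neq0$ have independent differentials, while $T_2$ moves the $d$ phases.

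A regular point persists under a small change of the two eigenbases. Hence $f$ would vanish on an open set of pure states, and thus on all of them, contrary to its choice.
\end{proof}

For a chain, the evolution, the observable and the preparation in Thm.\ref{thm:quench} are together described by $O(n)$ real numbers. The signal still distinguishes this model from all inequivalent noisy local models with a pure initial state.

\section{Open questions}

We have shown that blind tomography is possible in principle, and most quantitative questions are untouched. How accurately must the signal be known in order to learn the couplings within a given distance of the measured qubit? What is the smallest $n_0$, and where between $\sqrt{K-1}$ and $K^2+K$ does the required dimension of the kernel lie? Our proof uses noise on every qubit, however weak. Does noise on a single qubit suffice? Finally, Thm.\ref{thm:rigid} does not involve locality at all. Does it also give blind tomography for repeated noisy circuits, whose channels are products rather than sums of local terms?

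\begin{thebibliography}{99}

\bibitem{BS} M. Bre\v{s}ar and P. \v{S}emrl. On locally linearly dependent operators and derivations. \emph{Trans. Amer. Math. Soc.} 351 (1999), 1257--1275.

\bibitem{BY12} D. Burgarth and K. Yuasa. Quantum system identification. \emph{Phys. Rev. Lett.} 108 (2012), 080502.

\bibitem{BY14} D. Burgarth and K. Yuasa. Identifiability of open quantum systems. \emph{Phys. Rev. A} 89 (2014), 030302.

\bibitem{CCH} S. Chen, J. Cotler and H.-Y. Huang. Quantum probe tomography. arXiv:2510.08499 (2025).

\bibitem{CPR} J. S. Cotler, G. R. Penington and D. H. Ranard. Locality from the spectrum. \emph{Commun. Math. Phys.} 368 (2019), 1267--1296.

\bibitem{Gong} W. Gong, M. Ma, S. Chen, J. Cotler and H.-Y. Huang. Out-of-control Hamiltonian learning. arXiv:2610.06709 (2026).

\bibitem{Harris} J. Harris. \emph{Algebraic Geometry: A First Course}. Springer, 1992.

\bibitem{HFP} H.-Y. Huang, S. T. Flammia and J. Preskill. Foundations for learning from noisy quantum experiments. arXiv:2204.13691 (2022).

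\bibitem{KP} D. Kazhdan and A. Polishchuk. Almost invariant subspaces and operators. Preprint (2021).

\bibitem{Landsberg} J. M. Landsberg. On the infinitesimal rigidity of homogeneous varieties. \emph{Compositio Math.} 118 (1999), 189--201.

\bibitem{LPC} W. Lee, S. Pilatowsky-Cameo and S. Choi. Sustained growth of quantum circuit complexity in many-body Hamiltonian dynamics. arXiv:2609.26885 (2026).

\bibitem{Liu} S. Liu, Z. Xu, A. V. Gorshkov, X. Wu, Y.-X. Wang and Z.-Y. Wei. Learning many-body Hamiltonians using a local probe. arXiv:2610.02157 (2026).

\bibitem{MM} M. Marcus and B. N. Moyls. Transformations on tensor product spaces. \emph{Pacific J. Math.} 9 (1959), 1215--1221.

\bibitem{GST} E. Nielsen, J. K. Gamble, K. Rudinger, T. Scholten, K. Young and R. Blume-Kohout. Gate set tomography. \emph{Quantum} 5 (2021), 557.

\bibitem{PGT} M. Peruzzo, T. Grigoletto and F. Ticozzi. Reconstructing quantum states and expectations via dynamical tomography. arXiv:2509.24636 (2025).

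\bibitem{RW} H. Rall and M. M. Wolf. Quantum tomography from the evolution of a single expectation. arXiv:2501.10118 (2025).

\bibitem{RWHE} I. Roth, J. Wilkens, D. Hangleiter and J. Eisert. Semi-device-dependent blind quantum tomography. \emph{Quantum} 7 (2023), 1053.

\bibitem{SC} A. Sone and P. Cappellaro. Hamiltonian identifiability assisted by a single-probe measurement. \emph{Phys. Rev. A} 95 (2017), 022335.

\bibitem{Sontag} E. D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.} 12 (2002), 553--583.

\bibitem{Takens} F. Takens. Detecting strange attractors in turbulence. \emph{Lecture Notes in Mathematics} 898, Springer, 1981, 366--381.

\bibitem{ZS} J. Zhang and M. Sarovar. Identification of open quantum systems from observable time traces. \emph{Phys. Rev. A} 91 (2015), 052121.

\end{thebibliography}

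\end{document}
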